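\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\BR}{\operatorname{BR}}
\newcommand{\EoP}{\operatorname{EoP}}
\newcommand{\xa}{\mathrm{a}}
\newcommand{\xd}{\mathrm{d}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\ol}{\overline}

\title{A Short Proof That a Manipulated Defender\\ Learns a Maximin Strategy}
\author{Claude}
\date{Autonomous unpublished manuscript}

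\begin{document}
\maketitle

\begin{abstract}
In a Stackelberg security game, an attacker can influence what the defender learns by acting as if his payoffs were different. Gan, Guo, Tran-Thanh, An and Wooldridge proved that some optimal manipulation always leads the defender to a \emph{maximin strategy}. We give a proof of this theorem in about ten lines. The attacker reports the zero-sum payoffs with a \emph{constant bonus} on one target. Such a report induces any maximin strategy together with any target, so the proof needs no formula for the strategy, no case distinction and no duality. We then give short proofs of the two other theorems of Gan et al.\ on security games: the refinement for fully mixed maximin strategies, and the correctness of their algorithm for the defender's optimal policy.
\end{abstract}

\section{Introduction}

A Stackelberg security game (SSG) models a defender who commits to a random allocation of security resources and an attacker who then picks a target~\cite{kiekintveld}. A defender who does not know the attacker's payoffs can try to learn her best commitment from his responses~\cite{letchford}. The attacker, in turn, can respond according to invented payoffs. The main theorem of Gan, Guo, Tran-Thanh, An and Wooldridge~\cite[Theorem~3]{gan} describes the result: whatever his true payoffs are, he has an optimal lie under which the defender plays a maximin strategy, something she could have done without learning.

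The proof in~\cite{gan} writes down the least maximin strategy in closed form, and modifies the zero-sum attacker by changing his reward at one target. It checks by substitution that the strategy is feasible and maximin, that it forms an equilibrium, and that it is optimal for the attacker. This is done first when the defender's penalty at the chosen target is at most her maximin utility. Three steps are then revisited for the opposite case.

We keep two ideas from that proof: to modify the zero-sum attacker at a single target, and to use the maximin utility as a lower bound on what the defender gets. What we change is that the reward \emph{and} the penalty are shifted by the same constant. The two players' utilities then sum to at most that constant, and this shows at once that every maximin strategy can be induced with every target. The attacker can simply take his favorite such pair, and we never need to know which one it is.

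We prove three results of~\cite{gan} at full strength, assuming none of that paper's lemmas.
(i) The main theorem is proved as just described (Theorem~\ref{thm:main}).
(ii) Its refinement for fully mixed maximin strategies follows with one perturbation lemma, which replaces an analysis of Karush--Kuhn--Tucker conditions and three further auxiliary results (Theorem~\ref{thm:mixed}).
(iii) The algorithm for the defender's optimal policy is verified by a direct comparison with one fixed policy, instead of a chain of intermediate policies (Theorem~\ref{thm:alg}).
The theorems and the algorithm belong to~\cite{gan}; our contribution is the proofs.

\paragraph{Additional Related Work}
Imitative deception in Stackelberg games was introduced in~\cite{imitative}. Birmpas et al.~\cite{birmpas} showed that, in a bimatrix game, a profile can be induced exactly when it gives the leader at least her maximin utility. Their construction also starts from the negated leader payoffs, and it uses Farkas' lemma. It does not directly yield the theorem for SSGs, because the fake payoff at one target would in general depend on the coverage of another, which the model forbids. Chen, Deng and Li~\cite{chen} use negated leader payoffs for a similar purpose in extensive-form games. Nguyen and Xu~\cite{nguyen} characterize equilibria under imitative deception in security games; we have not consulted their proofs, and our comparisons are with~\cite{gan,birmpas}. The two facts about equilibria used for (ii) and (iii) are known~\cite{kiekintveld,korzhyk,gan}, and we prove them in the appendix. The main theorem needs neither.

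\section{SSG Preliminaries}

The defender has $m \ge 1$ resources and the targets are $T=\{1,\dots,n\}$, where $n>m$. Her strategies are the \emph{coverage vectors} in
\[
\calC=\Big\{\cc\in[0,1]^n : \sum\nolimits_{i\in T} c_i\le m\Big\}.
\]
She has rewards and penalties $r^\xd_i>p^\xd_i$. An \emph{attacker type} is any pair $\theta=(\rr^\theta,\pp^\theta)$ of vectors in $\mathbb{R}^n$ with $r^\theta_i>p^\theta_i$ for all $i$. An attack on target $i$ gives the two players
\[
u^\xd(\cc,i)=c_i\, r^\xd_i+(1-c_i)\,p^\xd_i,
\qquad
u^\xa_\theta(\cc,i)=(1-c_i)\,r^\theta_i+c_i\,p^\theta_i .
\]
Both depend on $\cc$ only through $c_i$. The first is strictly increasing in $c_i$ and the second strictly decreasing.

Let $\BR_\theta(\cc)=\arg\max_{i\in T}u^\xa_\theta(\cc,i)$. An \emph{outcome for $\theta$} is a pair $(\cc,i)$ with $\cc\in\calC$ and $i\in\BR_\theta(\cc)$. A \emph{strong Stackelberg equilibrium} (SSE) \emph{on $\theta$} is an outcome for $\theta$ that maximizes $u^\xd$, and $\hat u(\theta)$ denotes this maximum. An SSE exists and can be found by solving one linear program per target~\cite{conitzer}.

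The defender's \emph{maximin utility} is $\ol u=\max_{\cc\in\calC}\min_{i\in T}u^\xd(\cc,i)$. Her \emph{maximin strategies} form the nonempty compact set
\[
\calM=\{\cc\in\calC : u^\xd(\cc,i)\ge\ol u \text{ for all } i\in T\}.
\]
Since she can always commit to one of them,
\begin{equation}\label{eq:floor}
\hat u(\theta)\ge\ol u\qquad\text{for every type }\theta.
\end{equation}

\section{Inducing a Maximin Strategy}

As in~\cite{gan}, learning is modeled by a report. The attacker names a type, and an SSE on that type is played. A small example shows why the zero-sum report $(-\pp^\xd,-\rr^\xd)$ is not always enough, and how a bonus repairs it.

\begin{Example}
There are two targets $A,B$ and one resource, with $u^\xd(\cc,A)=c_A$ and $u^\xd(\cc,B)=2+c_B$. The only maximin strategy is $\zz=(1,0)$, and $\ol u=1$. The attacker has reward $1$ and penalty $0$ at both targets, so he would like to attack $B$ while it is uncovered. The zero-sum report forces him to attack $A$, and he gets $0$.

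Now let him add a bonus of $1$ at $B$, so that his reported utilities are $-c_A$ and $-1-c_B$. Then $B$ is a best response to $\zz$ and to no other strategy. The defender gets $2$ from $(\zz,B)$ and at most $1$ from any other outcome. Hence $(\zz,B)$ is the SSE, and the attacker gets $1$.
\end{Example}

\paragraph{The Attacker's Best Report}
An attacker whose true type is $\theta$ solves
\begin{equation}\label{eq:program}
\max_{\beta,\zz,t}\ u^\xa_\theta(\zz,t)
\qquad\text{s.t.}\quad \beta\text{ is a type and }(\zz,t)\text{ is an SSE on }\beta .
\end{equation}
Here is the main theorem with its complete proof.

\begin{Theorem}[{\cite[Theorem~3]{gan}}]\label{thm:main}
Program~\eqref{eq:program} has an optimal solution $(\beta,\zz,t)$ with $\zz\in\calM$.
\end{Theorem}

\begin{proof}
Let $(\zz,t)$ maximize $u^\xa_\theta$ over $\calM\times T$, and put $\delta=u^\xd(\zz,t)-\ol u\ge0$. Let $\beta$ be the type $(\delta\ee_t-\pp^\xd,\ \delta\ee_t-\rr^\xd)$, where $\ee_t$ is the $t$-th unit vector. Thus $u^\xa_\beta(\cc,i)+u^\xd(\cc,i)$ equals $\delta$ if $i=t$, and $0$ otherwise.

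\smallskip\noindent\textbf{(i) Feasibility.}
Against $\zz$, type $\beta$ gets $-\ol u$ at $t$ and at most $-\ol u$ elsewhere, so $(\zz,t)$ is an outcome for $\beta$. Against any $\cc\in\calC$, he can get at least $-\ol u$ by attacking the target that is worst for the defender. The two utilities sum to at most $\delta$, so no outcome for $\beta$ gives the defender more than $\delta+\ol u=u^\xd(\zz,t)$. Hence $(\zz,t)$ is an SSE on $\beta$.

\smallskip\noindent\textbf{(ii) Optimality.}
Let $(\cc,j)$ be an SSE on any type. By~\eqref{eq:floor}, $u^\xd(\cc,j)\ge\ol u$. So the vector $\zz'$ obtained from $\zz$ by lowering $z_j$ to $\min\{z_j,c_j\}$ is still in $\calM$, and
\[
u^\xa_\theta(\cc,j)\le u^\xa_\theta(\zz',j)\le u^\xa_\theta(\zz,t). \qedhere
\]
\end{proof}

Part~(i) applies to every pair in $\calM\times T$, since the choice of $(\zz,t)$ is used only in Part~(ii).

Call $\cc$ \emph{fully mixed} if $0<c_i<1$ for all $i$. When a maximin strategy is fully mixed, the bonus vanishes and the induced commitment is unique. This is proved in Appendix~\ref{app:mixed}.

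\begin{Theorem}[{\cite[Theorem~4]{gan}}]\label{thm:mixed}
Suppose that $\ol\cc\in\calM$ is fully mixed. Then Program~\eqref{eq:program} has an optimal solution whose report is $(-\pp^\xd,-\rr^\xd)$. Moreover, if $(\beta,\zz,t)$ is any optimal solution and $(\hat\cc,\hat\imath)$ is any SSE on $\beta$, then $\hat\cc=\ol\cc$.
\end{Theorem}

\section{Finding the Defender's Best Policy}

We turn to the countermeasure proposed in~\cite{gan}. Both the true and the reported type now lie in a finite set $\Theta$ of size $\lambda$. The defender's payoffs are taken to be non-negative, so $\hat u(\theta)\ge\ol u>0$.

\begin{Definition}[\textbf{Policy and efficiency}]
A \emph{policy} $\pi$ assigns to each $\theta\in\Theta$ an outcome $\pi(\theta)$ for $\theta$. An attacker of type $\theta$ chooses a report $\beta_\theta\in\arg\max_{\beta\in\Theta}u^\xa_\theta(\pi(\beta))$, with ties resolved in the defender's favor. The \emph{efficiency} of $\pi$ is
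\[
\EoP(\pi)=\min_{\theta\in\Theta}\ u^\xd(\pi(\beta_\theta))/\hat u(\theta).
\]
The policy is \emph{incentive compatible} (IC) if a truthful report is optimal for every type.
\end{Definition}

Given $\xi\in[0,1]$, Algorithm~\ref{alg} looks for a policy of efficiency at least $\xi$. We write $u_\ell$ for $u^\xa_{\theta_\ell}$, and extend utilities and best responses to all $\cc\ge0$ by the same formulas. Step~4 makes explicit the test that $\pi$ is a policy; Example~\ref{ex:test} in the appendix shows that this test is needed.

\begin{algorithm}[ht]
\caption{The algorithm of Gan et al.~\cite{gan} for a target efficiency $\xi$.}\label{alg}
\begin{minipage}{0.93\linewidth}
\begin{enumerate}[leftmargin=1.2em]
\item Compute an SSE on every type in $\Theta$.
\item Number the types so that $\hat u(\theta_1)\ge\dots\ge\hat u(\theta_\lambda)$. Let $\hat\cc^\ell$ be the SSE strategy found for $\theta_\ell$.
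\item For $\ell=1,\dots,\lambda$, define $\hh^\ell$ by
\[
h^\ell_i=\max\left\{0,\ \frac{\xi\,\hat u(\theta_\ell)-p^\xd_i}{r^\xd_i-p^\xd_i},\ \max_{k<\ell}\frac{r^{\theta_k}_i-v_k}{r^{\theta_k}_i-p^{\theta_k}_i}\right\}.
\]
Pick $t\in\BR_{\theta_\ell}(\hh^\ell)$ and let $\zz=\min\{\hat\cc^\ell,\hh^\ell\}$ coordinatewise. Set $\pi(\theta_\ell)=(\zz,t)$ and $v_\ell=u_\ell(\zz,t)$.
\item Return $\pi$ if it is a policy and $\EoP(\pi)\ge\xi$. Otherwise reject.
\end{enumerate}
\end{minipage}
\end{algorithm}

The algorithm is greedy in the following sense. Call a pair $(\cc,i)$ with $\cc\ge0$ \emph{$\ell$-admissible} if it gives the defender enough and tempts no earlier type:
\[
u^\xd(\cc,i)\ge\xi\,\hat u(\theta_\ell)
\qquad\text{and}\qquad
u_k(\cc,i)\le v_k\ \text{ for all }k<\ell .
\]
Solved for $c_i$, these conditions say exactly that $c_i\ge h^\ell_i$. Hence the pair $(\hh^\ell,t)$ of Step~3 maximizes $u_\ell$ over the $\ell$-admissible pairs. The next lemma, proved in Appendix~\ref{app:alg}, says that nothing is lost in passing from $\hh^\ell$ to $\zz$.

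\begin{Lemma}\label{lem:greedy}
Suppose that some policy has efficiency at least $\xi$. Then for every $\ell$, the pair $\pi(\theta_\ell)$ is an outcome for $\theta_\ell$ and is $\ell$-admissible, and every $\ell$-admissible pair $o$ satisfies $u_\ell(o)\le v_\ell$.
\end{Lemma}

\begin{Theorem}[{\cite[Theorem~10]{gan}}]\label{thm:alg}
Algorithm~\ref{alg} runs in polynomial time. If some policy has efficiency at least $\xi$, it returns such a policy, and this policy is IC. Otherwise it rejects.
\end{Theorem}

\begin{proof}
After Step~1 there are $O(n\lambda^2)$ arithmetic operations. Each $v_\ell$ is obtained from at most one earlier $v_k$ by a bounded number of operations with the input and the results of Step~1, so bit lengths stay polynomial.

If no policy has efficiency at least $\xi$, then Step~4 rejects. Otherwise Lemma~\ref{lem:greedy} applies, and $\pi$ is a policy. By the lemma and the ordering of the types, an $\ell$-admissible pair is also $(\ell+1)$-admissible for $\ell<\lambda$. So every $\pi(\theta_j)$ is $\lambda$-admissible. This gives $u_k(\pi(\theta_j))\le v_k=u_k(\pi(\theta_k))$, by definition for $k<\lambda$ and by the lemma for $k=\lambda$. Thus $\pi$ is IC. A truthful report by $\theta_j$ gives the defender at least $\xi\,\hat u(\theta_j)$, and ties are resolved in her favor, so $\EoP(\pi)\ge\xi$.
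\end{proof}

\section{Conclusion}

The maximin theorem rests on two separate facts. First, a constant bonus on one action of a zero-sum follower induces any maximin strategy together with that action. This holds in every bimatrix game. Second, the coverage of one target can be lowered without affecting the others, and doing so helps the attacker there. Only the second fact is particular to security games. In particular, the proof of Theorem~\ref{thm:main} is unchanged if $\calC$ is any nonempty compact subset of $[0,1]^n$ that is closed under lowering coordinates toward $0$.

\appendix
\section*{\LARGE Appendix}

\section{The Fully Mixed Case}\label{app:mixed}

We need a special case of~\cite[Lemma~12]{gan}. We prove it by the equalizing step that underlies the ORIGAMI algorithm~\cite{kiekintveld}.

\begin{Lemma}\label{lem:tie}
If $(\cc,j)$ is an SSE on a type $\gamma$ and $\cc$ is fully mixed, then $\sum_i c_i=m$ and $\BR_\gamma(\cc)=T$.
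\end{Lemma}

\begin{proof}
For each $i\in\BR_\gamma(\cc)$, raise $c_i$ by $\varepsilon/(r^\gamma_i-p^\gamma_i)$. This lowers the attacker's utility at each of these targets by exactly $\varepsilon$. If either conclusion fails, the extra coverage can be taken from the unused budget or from a target outside $\BR_\gamma(\cc)$. For small $\varepsilon>0$, the new vector is in $\calC$ and $j$ is still a best response. Its coverage has grown, so $(\cc,j)$ was not an SSE.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mixed}}

\begin{proof}
Choose $j$ with $u^\xd(\ol\cc,j)=\ol u$. Part~(i) of the proof of Theorem~\ref{thm:main}, with $\delta=0$, shows that $(\ol\cc,j)$ is an SSE on the zero-sum type. By Lemma~\ref{lem:tie},
\begin{equation}\label{eq:tight}
\sum\nolimits_i\ol c_i=m
\qquad\text{and}\qquad
u^\xd(\ol\cc,i)=\ol u\ \text{ for all }i\in T.
\end{equation}
So every maximin strategy is at least $\ol\cc$ in each coordinate, and therefore equals $\ol\cc$. The optimal solution built in Theorem~\ref{thm:main} thus has $\delta=0$, which is the first assertion. Its value is $\max_i u^\xa_\theta(\ol\cc,i)$.

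Now let $(\beta,\zz,t)$ be any optimal solution. Then $u^\xa_\theta(\zz,t)\ge u^\xa_\theta(\ol\cc,t)$, so $z_t\le\ol c_t$ and $\hat u(\beta)=u^\xd(\zz,t)\le\ol u$. By~\eqref{eq:floor}, $\hat u(\beta)=\ol u$. Hence $\ol\cc$ and any best response to it form an SSE on $\beta$, and Lemma~\ref{lem:tie} gives $\BR_\beta(\ol\cc)=T$.

Any SSE $(\hat\cc,\hat\imath)$ on $\beta$ gives the defender $\ol u$, so $\hat c_{\hat\imath}=\ol c_{\hat\imath}$ by~\eqref{eq:tight}. Consequently, for all $i$,
\[
u^\xa_\beta(\hat\cc,i)\le u^\xa_\beta(\hat\cc,\hat\imath)=u^\xa_\beta(\ol\cc,\hat\imath)=u^\xa_\beta(\ol\cc,i).
\]
Thus $\hat\cc\ge\ol\cc$. Since $\ol\cc$ uses the whole budget, $\hat\cc=\ol\cc$.
\end{proof}

\section{Analysis of Algorithm~\ref{alg}}\label{app:alg}

The next fact is due to Korzhyk et al.~\cite[Section~3.3]{korzhyk}. For completeness we give the argument of~\cite[Lemma~16]{gan}.

\begin{Lemma}\label{lem:minimax}
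If $(\hat\cc,j)$ is an SSE on $\theta$ and $(\cc,i)$ is an outcome for $\theta$, then $u^\xa_\theta(\cc,i)\ge u^\xa_\theta(\hat\cc,j)$.
\end{Lemma}

\begin{proof}
Let $w=u^\xa_\theta(\cc,i)$. If the claim fails, then $u^\xa_\theta(\cc,j)\le w<u^\xa_\theta(\hat\cc,j)$. Lower $c_j$, if necessary, until the attacker's utility at $j$ equals $w$. Then $j$ is a best response and its coverage still exceeds $\hat c_j$. This outcome is better for the defender than the SSE, a contradiction.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:greedy}}

\begin{proof}
We use the standard ``greedy stays ahead'' argument~\cite[Section~4.1]{kleinberg}. Fix a policy $\pi^*$ with $\EoP(\pi^*)\ge\xi$, and let $o_\ell$ be the pair that type $\theta_\ell$ obtains from $\pi^*$ by his chosen report. We prove the lemma by induction on $\ell$, together with the claim that $o_\ell$ is $\ell$-admissible.

We have $u^\xd(o_\ell)\ge\xi\,\hat u(\theta_\ell)$ by the choice of $\pi^*$. For $k<\ell$, type $\theta_k$ could have copied the report of $\theta_\ell$, so $u_k(o_\ell)\le u_k(o_k)\le v_k$, the last step by induction. Hence $o_\ell$ is $\ell$-admissible.

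Let $\pi(\theta_\ell)=(\zz,t)$. Since $(\hh^\ell,t)$ maximizes $u_\ell$ over the $\ell$-admissible pairs,
\[
u_\ell(\hh^\ell,t)\ \ge\ u_\ell(o_\ell)\ \ge\ u_\ell(\pi^*(\theta_\ell))\ \ge\ \max_{i\in T} u_\ell(\hat\cc^\ell,i),
\]
where the last inequality is Lemma~\ref{lem:minimax}. Taking $i=t$ gives $h^\ell_t\le\hat c^\ell_t$, so $z_t=h^\ell_t$. Thus $(\zz,t)$ is also $\ell$-admissible and maximizes $u_\ell$ over such pairs. It is an outcome for $\theta_\ell$, because $0\le\zz\le\hat\cc^\ell$ and, for every $i$,
\[
u_\ell(\zz,i)=\max\{u_\ell(\hat\cc^\ell,i),\ u_\ell(\hh^\ell,i)\}\le u_\ell(\hh^\ell,t)=u_\ell(\zz,t). \qedhere
\]
\end{proof}

\begin{Example}\label{ex:test}
When no policy reaches $\xi$, Step~3 need not produce a policy. Take three targets, $m=1$, $\pp^\xd=(0,0,1)$ and $\rr^\xd=(1,1,2)$. Take three types with zero penalties and rewards $(3,1,\frac13)$, $(1,3,\frac13)$ and $(1,1,\frac13)$. Target~$3$ is never a best response to a strategy in $\calC$, and the values of $\hat u$ are $\frac34,\frac34,\frac12$. For $\xi=1$, each $\hh^\ell$ equals $(\frac34,\frac34,0)$ and type $\theta_\ell$ is assigned target $\ell$. The formula for $\EoP$ evaluates to $1$, although $\pi(\theta_3)$ is not an outcome for $\theta_3$. So Step~4 must test both conditions.
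\end{Example}

\end{document}
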